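\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\scalar}[1]{\langle #1\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Vol}[1]{\mathrm{Vol}(#1)}

\begin{document}

\title{Generalized Intersection Bodies Seen from Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Milman showed that the generalized intersection bodies of Zhang and those of Koldobsky obey the same Structure Theorem, treating the first class by Integral Geometry and the second by Fourier transforms of homogeneous distributions. We give one short proof for both classes, starting from their definitions. A star-body lies in Zhang's class exactly when the $k$-th power of its radial function is asymptotic at infinity to a mixture of Gaussians, and in Koldobsky's class exactly when it is asymptotic to a smooth positive-definite function. The theorem follows because such functions can be added, multiplied and restricted to subspaces.
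\end{abstract}

\maketitle

\section{Introduction}

Write $D_n$ and $S^{n-1}$ for the Euclidean unit ball and sphere of $\Real^n$, $G(n,m)$ for the Grassmannian of $m$-dimensional subspaces, and $\mathrm{Vol}$ for volume in the appropriate dimension. By a star-body we always mean a centrally-symmetric one, whose radial function $\rho_K(x)=\max\{r>0 : rx\in K\}$ is positive and continuous on $\Real^n\setminus\{0\}$. This function is homogeneous of degree $-1$. The \emph{radial metric} is the uniform distance between radial functions on $S^{n-1}$, and the \emph{$k$-radial sum} of $K_1$ and $K_2$ is the body $K$ with $\rho_K^k=\rho_{K_1}^k+\rho_{K_2}^k$. Throughout, $1\le k\le n-1$.

Lutwak \cite{Lu} attached to a star-body $L$ the body with radial function $\theta\mapsto\Vol{L\cap\theta^\perp}$ on $S^{n-1}$. Radial limits of such bodies are called \emph{intersection bodies}, and they are the key to the Busemann-Petty problem (see \cite{KoB}). The notion has been extended to sections of codimension $k$ in two ways.

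The first is due to Zhang \cite{Zh}. For $f\in C(S^{n-1})$ and $E\in G(n,m)$, let $R_mf(E)$ be the mean of $f$ over $S^{n-1}\cap E$. For a finite signed Borel measure $\mu$ on $G(n,m)$, define the measure $R_m^*\mu$ on $S^{n-1}$ by $\scalar{R_m^*\mu,f}=\scalar{\mu,R_mf}$. Functions on the sphere or on a Grassmannian are viewed as densities with respect to the Haar probability measure. The class $\BP_k^n$ of \emph{$k$-Busemann-Petty bodies} consists of the star-bodies $K$ with $\rho_K^k=R_{n-k}^*\mu$ for some $\mu\ge0$. It governs the Busemann-Petty problem for sections of codimension $k$, whose last open cases are answered in a recent preprint of Lin, Liu and Xiong \cite{LLX}.

The second is due to Koldobsky \cite{Ko}. One calls $K$ the \emph{$k$-intersection body of} a star-body $L$ if
\[
\Vol{K\cap H^\perp}=\Vol{L\cap H}\qquad\forall H\in G(n,n-k),
\]
and $\I_k^n$ is the closure of the set of such star-bodies $K$ in the radial metric. Koldobsky proved that $\BP_k^n\subset\I_k^n$ and asked whether the classes coincide. E.~Milman eventually showed that they differ for $2\le k\le n-2$ \cite{Mi2}. Before that, he had found that they behave alike in the following respects.

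\medskip
\noindent\textbf{Structure Theorem (Milman \cite{Mi1}).} {\itshape Let $\C$ stand for either $\BP$ or $\I$.
\begin{enumerate}
\item Invertible linear images, $k$-radial sums and radial limits of members of $\C_k^n$ belong to $\C_k^n$.
\item $\C_1^n$ consists of the intersection bodies, and $\C_{n-1}^n$ of all star-bodies in $\Real^n$.
\item If $K_i\in\C_{k_i}^n$ for $i=1,2$, $l=k_1+k_2\le n-1$ and $\rho_L^l=\rho_{K_1}^{k_1}\rho_{K_2}^{k_2}$, then $L\in\C_l^n$. In particular, as long as all lower indices are at most $n-1$:
\begin{enumerate}
\item $\C_{k_1}^n\cap\C_{k_2}^n\subset\C_{k_1+k_2}^n$;
\item $\C_k^n\subset\C_l^n$ whenever $l$ is a multiple of $k$;
\item $K\in\C_k^n$, $l\ge k$ and $\rho_L=\rho_K^{k/l}$ on $S^{n-1}$ imply $L\in\C_l^n$.
\end{enumerate}
\item If $K\in\C_k^n$, $m>k$ and $H\in G(n,m)$, then $K\cap H\in\C_k^m$.
\end{enumerate}}
\medskip

Items (1) and (2) were known before \cite{Mi1}. For $\BP$, so were (4) and the case $k=1$ of (3b), by work of Grinberg and Zhang \cite{GZ}. According to \cite{Mi1}, Koldobsky found (3) for $\I$ independently.

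The proof in \cite{Mi1} takes each class separately, and treats products and sections by different arguments. For $\BP$, item (3) rests on a Blaschke-Petkantschin type formula for products of Grassmannians, derived with differential forms. Item (4) rests on the theorem of Goodey-Weil \cite{GW} and Grinberg-Zhang \cite{GZ} on approximation by radial sums of ellipsoids. For $\I$, the starting point is Koldobsky's Fourier characterization \cite{Ko}. Item (3) then needs approximation by smooth bodies and a convolution theorem for homogeneous distributions, and (4) needs a further limiting argument. Rubin \cite{Ru} later obtained (4) for $\I$, in greater generality, from analytic families of cosine transforms.

In this note we replace these arguments by a single statement. Consider two cones of functions on $\Real^n$:
\begin{itemize}
\item $\Phi_{\BP}^n$ consists of the Gaussian mixtures $\phi(x)=\int e^{-Q(x)}\,d\nu(Q)$, where $\nu\ge0$ is a finite, compactly supported measure on the positive semi-definite quadratic forms.
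\item $\Phi_{\I}^n$ consists of the non-negative positive-definite $C^\infty$ functions each of whose derivatives is bounded.
\end{itemize}
We write $f\sim g$ if $f(x)/g(x)\to1$ as $\abs{x}\to\infty$.

\medskip
\noindent\textbf{Tail Theorem.} {\itshape Let $\C$ stand for either $\BP$ or $\I$. A star-body $K$ belongs to $\C_k^n$ iff $\rho_K^k\sim\phi$ for some $\phi\in\Phi_{\C}^n$.}
\medskip

The cones do not depend on $k$, which appears only as a rate of decay. They are closed under sums, products and linear substitutions, and this gives (1), (3) and (4) at once. To pass from $K$ to $\phi$ we convolve with a Gaussian. To pass back we multiply by a Gaussian and integrate along rays.

Section \ref{sec:facts} derives what we need about the two classes from their definitions, and Section \ref{sec:structure} proves both theorems. Only textbook analysis is assumed. In particular we do not assume the characterizations of Grinberg-Zhang and of Koldobsky, which come out as by-products. Section \ref{sec:equiv} is a supplement, in which the same tools give a short derivation of the Equivalence Theorem of \cite{Mi1}.

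We have not seen the Tail Theorem elsewhere, but its ingredients have a history. The ellipsoids which appear in its proof are the thickened subspaces of \cite{GW,GZ}. Writing negative powers of quadratic forms as integrals of Gaussians in order to multiply them is the familiar Schwinger-Feynman parametrization. Integration along rays is Ball's construction of a body from a function \cite{Ba}, and its use to produce positive-definite homogeneous functions is standard in Koldobsky's work \cite{KoB}.

\section{Notations and Basic Facts}\label{sec:facts}

The results of this section are known or routine. We prove them so that the whole argument is on the page.

\subsection{Notations}

Let $\sigma$ be the Haar probability measure on $S^{n-1}$, and put $T^{-*}=(T^{-1})^*$ for $T\in GL(n)$. Ellipsoids are centered at the origin. For a continuous, rapidly decreasing function $h$ on $\Real^n$, set
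\[
M_mh(\theta)=m\int_0^\infty t^{m-1}h(t\theta)\,dt,\qquad\theta\in S^{n-1}.
\]
For $E\in G(n,m)$, polar coordinates give
\begin{gather}
\int_Eh=\Vol{D_m}R_m(M_mh)(E),\quad \Vol{K\cap E}=\Vol{D_m}R_m(\rho_K^m)(E),\label{eq:polar1}\\
\int_{\Real^n}\rho_K^k\,h=\frac{n\Vol{D_n}}{n-k}\int_{S^{n-1}}\rho_K^k\,M_{n-k}h\,d\sigma.\label{eq:polar2}
\end{gather}
Since $k<n$, the function $\rho_K^k$ is integrable near the origin. It is bounded away from the origin.

Let $\Sch$ be the Schwartz space, $\hat\psi(y)=\int\psi(x)e^{-2\pi i\scalar{x,y}}dx$, and $\gamma(x)=e^{-\pi\abs{x}^2}$. Thus $\hat\gamma=\gamma$, and $\gamma$ has integral $1$ over every subspace. A function $\phi$ is \emph{positive-definite} if all matrices $(\phi(x_p-x_q))_{p,q}$ are positive semi-definite. We use three standard facts.
\begin{enumerate}
\item[(F1)] $\int_E\hat\psi=\int_{E^\perp}\psi$ for $\psi\in\Sch$ and any subspace $E$. This is Fourier inversion at $0$ for the marginal of $\psi$ on $E$.
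\item[(F2)] Gaussian mixtures are positive-definite, and so are products of positive-definite functions (Schur). A real positive-definite function is even and attains its maximum at $0$. If $\psi\in\Sch$ is positive-definite, then $\hat\psi\ge0$ (Bochner).
\item[(F3)] The functions $p\gamma$, with $p$ a polynomial, are dense in $\Sch$, since Hermite expansions converge in $\Sch$ \cite[Appendix to V.3]{RS}.
\end{enumerate}

\begin{lem}\label{lem:dense}
The functions $\gamma\circ T$, $T\in GL(n)$, span a dense subspace of the even functions in $\Sch$.
\end{lem}
\begin{proof}
These are the functions $e^{-Q}$ with $Q$ a positive-definite quadratic form. The map $Q\mapsto e^{-Q}\in\Sch$ is smooth, so its partial derivatives in the coefficients of $Q$ lie in the closed span. At $Q=\pi\abs{x}^2$ they give, up to sign, $\gamma$ times every monomial of even degree. Now take even parts in (F3).
\end{proof}

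\subsection{Zhang's class}

For a finite measure $\mu$ on $G(n,m)$, let $\Lambda\mu$ be the corresponding mixture of Lebesgue measures on subspaces:
\[
\scalar{\Lambda\mu,h}=\int_{G(n,m)}\Big(\int_Eh\Big)d\mu(E)=\Vol{D_m}\scalar{R_m^*\mu,M_mh}.
\]
Every continuous function on the sphere equals $M_mh$ for some continuous, compactly supported $h$. Comparing with (\ref{eq:polar2}), we see that for a constant $a=a(n,k)>0$,
\begin{equation}\label{eq:Lambda}
\rho_K^k=R_{n-k}^*\mu\ \text{ on }S^{n-1}\quad\Longleftrightarrow\quad\rho_K^k\,dx=a\Lambda\mu\ \text{ on }\Real^n.
\end{equation}

\begin{lem}\label{lem:BP}
$\BP_k^n$ contains all ellipsoids, and is closed under $k$-radial sums and radial limits.
\end{lem}
\begin{proof}
For sums, add the measures. If $K_j\to K$ and $\rho_{K_j}^k=R_{n-k}^*\mu_j$ with $\mu_j\ge0$, then the masses $\scalar{\mu_j,1}=\int\rho_{K_j}^kd\sigma$ are bounded, and any $w^*$-limit point of $(\mu_j)$ represents $K$. The ball is represented by the Haar measure $\mu$. For $T\in GL(n)$, let $J(E)$ be the factor by which $T$ multiplies volume on $E$. Then
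\[
\int\rho_{TD_n}^k\,h=\abs{\det T}\int\rho_{D_n}^k\,(h\circ T)=a\int\Big(\int_{TE}h\Big)\frac{\abs{\det T}}{J(E)}\,d\mu(E),
\]
so $TD_n\in\BP_k^n$ by (\ref{eq:Lambda}).
\end{proof}

\subsection{Koldobsky's class}

The first lemma produces members of $\I_k^n$. Its analogue for the covariogram of a convex body appears in \cite{LMZ}.

\begin{lem}\label{lem:Ball}
Let $\psi\in\Sch$ be real and even, with $M_k\psi>0$ and $M_{n-k}\hat\psi>0$. Then the star-body $K$ with $\rho_K^k=M_k\psi$ on $S^{n-1}$ lies in $\I_k^n$.
\end{lem}
\begin{proof}
Define $L$ by $\rho_L^{n-k}=M_{n-k}\hat\psi$. For $H\in G(n,n-k)$, (\ref{eq:polar1}) and (F1) give $\Vol{K\cap H^\perp}=\int_{H^\perp}\psi=\int_H\hat\psi=\Vol{L\cap H}$.
\end{proof}

The second is one half of Koldobsky's characterization \cite{Ko}. We prove it by testing on Gaussians.

\begin{lem}\label{lem:I}
If $K\in\I_k^n$, then $\int\rho_K^k\,\hat\psi\ge0$ for every non-negative $\psi\in\Sch$.
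\end{lem}
\begin{proof}
The inequality survives radial limits, so let $K$ be the $k$-intersection body of $L$. We show that for a constant $c=c(n,k)>0$,
\begin{equation}\label{eq:KL}
\int_{\Real^n}\rho_K^k\,\hat\psi=c\int_{\Real^n}\rho_L^{n-k}\,\psi\qquad\forall\psi\in\Sch.
\end{equation}
First let $\psi=\gamma$. By (\ref{eq:polar2}) and (\ref{eq:polar1}), the two integrals are fixed positive multiples of the averages of $\Vol{K\cap H^\perp}$ and of $\Vol{L\cap H}$ over $H\in G(n,n-k)$. These averages are equal, so (\ref{eq:KL}) holds for $\gamma$, with the same $c$ for all pairs $K,L$.

Next let $\psi=\gamma\circ T$. Replacing $\psi$ by $\psi(t\,\cdot)$, $t>0$, multiplies both sides of (\ref{eq:KL}) by $t^{-k}$. So we may assume $\abs{\det T}=1$, and then $\hat\psi=\gamma\circ T^{-*}$. The factors by which $T$ multiplies volume on $H$, and $T^{-*}$ on $H^\perp$, are the reciprocals of $\int_H\psi$ and $\int_{H^\perp}\hat\psi$. By (F1) they agree. Since $T^{-*}(H^\perp)=(TH)^\perp$, it follows that $T^{-*}K$ is the $k$-intersection body of $TL$. The first case applied to this pair is, after a change of variables, (\ref{eq:KL}) for $\gamma\circ T$.

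Lemma \ref{lem:dense} now gives (\ref{eq:KL}) for all even $\psi$. For odd $\psi$ both sides vanish.
\end{proof}

\section{The Common Structure of $\BP_k^n$ and $\I_k^n$}\label{sec:structure}

Note that $\Phi_{\BP}^n\subset\Phi_{\I}^n$, by (F2) and the compactness of the support of $\nu$. Note also that, by homogeneity, $\phi\sim\rho_K^k$ means
\begin{equation}\label{eq:tail}
t^k\phi(t\theta)\longrightarrow\rho_K^k(\theta)\quad\text{as }t\to\infty,\text{ uniformly in }\theta\in S^{n-1}.
\end{equation}

\begin{proof}[Proof of the Tail Theorem, ``only if'' part]
Let $K\in\C_k^n$ and take $\phi=\rho_K^k*\gamma$. Then
\[
t^k\phi(t\theta)=\int\rho_K^k(y)\,t^n\gamma(t(\theta-y))\,dy.
\]
The ball $\abs{y}\le1/2$ contributes $O(t^ne^{-\pi t^2/4})$. Outside it $\rho_K^k$ is bounded and uniformly continuous, and $t^n\gamma(t\,\cdot)$ is an approximate identity. This proves (\ref{eq:tail}). It remains to check that $\phi\in\Phi_{\C}^n$.

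If $\C=\BP$, then $\rho_K^k\,dx=a\Lambda\mu$ with $\mu\ge0$, and
\[
\phi(x)=a\int\Big(\int_E\gamma(x-y)\,dy\Big)d\mu(E)=a\int e^{-\pi\,\mathrm{dist}(x,E)^2}d\mu(E)
\]
is a Gaussian mixture.

If $\C=\I$, observe that $\phi$ is non-negative and smooth, with bounded derivatives since $\rho_K^k\in L^1+L^\infty$. Given points $x_p$ and complex numbers $z_p$, apply Lemma \ref{lem:I} to $\psi(\xi)=\gamma(\xi)\big|\sum_pz_pe^{2\pi i\scalar{x_p,\xi}}\big|^2$. We get
\[
\sum_{p,q}z_p\bar z_q\,\phi(x_p-x_q)=\int\rho_K^k\,\hat\psi\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Tail Theorem, ``if'' part]
Let $\phi\in\Phi_{\C}^n$ satisfy (\ref{eq:tail}). For $\eps>0$ put
\[
N_\eps=\int_1^\infty e^{-\eps t^2}\frac{dt}{t},\qquad\psi_\eps(x)=\frac{\phi(x)\,e^{-\eps\abs{x}^2}}{kN_\eps}.
\]
The function $\psi_\eps\in\Sch$ is even and non-negative, and it is positive at $0$ because $\phi(0)=\max\phi>0$. Hence $\rho_{K_\eps}^k=M_k\psi_\eps$ defines a star-body $K_\eps$. For $\theta\in S^{n-1}$,
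\begin{multline*}
N_\eps\big(\rho_{K_\eps}^k(\theta)-\rho_K^k(\theta)\big)=\int_0^1t^{k-1}\phi(t\theta)e^{-\eps t^2}dt\\
+\int_1^\infty\big(t^k\phi(t\theta)-\rho_K^k(\theta)\big)e^{-\eps t^2}\frac{dt}{t}.
\end{multline*}
By (\ref{eq:tail}), for each $\delta>0$ the right-hand side has absolute value at most $C_\delta+\delta N_\eps$, where $C_\delta$ does not depend on $\theta$ or $\eps$. Since $N_\eps\to\infty$ as $\eps\to0$, we get $K_\eps\to K$ in the radial metric. Both classes are closed in this metric, $\I_k^n$ by definition and $\BP_k^n$ by Lemma \ref{lem:BP}. So it remains to check that $K_\eps\in\C_k^n$.

If $\C=\BP$ and $\phi=\int e^{-Q}d\nu(Q)$, then
\[
\rho_{K_\eps}^k(\theta)=\frac{\Gamma(k/2)}{2N_\eps}\int\big(Q(\theta)+\eps\abs{\theta}^2\big)^{-k/2}d\nu(Q).
\]
The integrand is the $k$-th power of the radial function of an ellipsoid. It is jointly continuous in $(Q,\theta)$ on a compact set, so the Riemann sums converge uniformly in $\theta$. Thus $K_\eps$ is a limit of $k$-radial sums of ellipsoids, and Lemma \ref{lem:BP} applies.

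If $\C=\I$, then $\psi_\eps$ is a product of positive-definite functions, so $\hat\psi_\eps\ge0$ by (F2). Also $\hat\psi_\eps(0)=\int\psi_\eps>0$. Thus $M_{n-k}\hat\psi_\eps>0$, and Lemma \ref{lem:Ball} applies.
\end{proof}

\begin{rem}\label{rem:known}
Three known results have been recovered on the way. The inclusion of the cones gives $\BP_k^n\subset\I_k^n$ \cite{Ko}. Every member of $\BP_k^n$ is a limit of $k$-radial sums of ellipsoids \cite{GW,GZ}. Finally, the ``only if'' part for $\I$ used nothing about $K$ except the conclusion of Lemma \ref{lem:I}. Hence $K\in\I_k^n$ iff the Fourier transform of $\rho_K^k$ is a positive distribution \cite{Ko}.
\end{rem}

\begin{proof}[Proof of the Structure Theorem]
The cone $\Phi_{\C}^n$ is closed under sums and products, and $\phi\circ T\in\Phi_{\C}^m$ for every $\phi\in\Phi_{\C}^n$ and linear $T:\Real^m\to\Real^n$. For $\BP$ this holds because $e^{-Q_1}e^{-Q_2}=e^{-(Q_1+Q_2)}$ and $Q\circ T$ is positive semi-definite. For $\I$ it follows from the definition, Schur's theorem and the Leibniz rule.

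\smallskip
\emph{Items (1), (3) and (4).} Let $K_i\in\C_{k_i}^n$, and use the Tail Theorem to choose $\phi_i\in\Phi_{\C}^n$ with $\phi_i\sim\rho_{K_i}^{k_i}$. Let $T:\Real^m\to\Real^n$ be linear and injective, with $m>k_1$. Then
\[
\phi_1\phi_2\sim\rho_{K_1}^{k_1}\rho_{K_2}^{k_2},\qquad\phi_1+\phi_2\sim\rho_{K_1}^{k_1}+\rho_{K_2}^{k_2},\qquad\phi_1\circ T\sim\rho_{T^{-1}(K_1)}^{k_1}.
\]
Apply the Tail Theorem again. The first relation gives (3). The second, with $k_1=k_2$, gives closure under radial sums. The third gives closure under invertible linear maps when $m=n$, and gives (4) when $T$ is an isometry onto $H$. Radial limits have already been dealt with.

For (3a) take $K_1=K_2$, and iterate to get (3b). For (3c) with $l>k$, take $K_2=D_n\in\BP_{l-k}^n\subset\I_{l-k}^n$.

\smallskip
\emph{Item (2).} Every even measure on the sphere equals $R_1^*\mu$, where $\mu$ is its image under $\theta\mapsto\Real\theta$. So every star-body lies in $\BP_{n-1}^n$, and hence in $\I_{n-1}^n$.

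Since $\Vol{K\cap\Real\theta}=2\rho_K(\theta)$, rescaling $L$ shows that $\I_1^n$ is the class of intersection bodies. It contains the closed class $\BP_1^n$. For the reverse inclusion it is therefore enough to consider $\rho_K(\theta)=\Vol{L\cap\theta^\perp}=R_{n-1}g(\theta^\perp)$, where $g=\Vol{D_{n-1}}\rho_L^{n-1}$. Let $(u,v)$ be a uniformly distributed orthonormal pair. For $f\in C(S^{n-1})$, conditioning on $u$ and on $v$ in turn gives
\[
\int f\rho_K\,d\sigma=\mathbb{E}\,f(u)g(v)=\int R_{n-1}f(v^\perp)\,g(v)\,d\sigma(v).
\]
Thus $\rho_K=R_{n-1}^*\mu$, where $\mu\ge0$ is the image of $g\,d\sigma$ under $v\mapsto v^\perp$.
\end{proof}

\section{Reformulations of Koldobsky's question}\label{sec:equiv}

The proof of the Structure Theorem is now complete. We add a proof of Milman's reformulations of the equality $\BP_k^n=\I_k^n$. The cone duality below is his. The saving is that (F1) and Lemma \ref{lem:dense} take the place of the spherical Parseval identity and of the inversion of $R_{n-k}^*$ on smooth functions.

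Let $G=G(n,n-k)$, and let $\mu^\perp$ be the image of $\mu$ under $E\mapsto E^\perp$. Let $A\subset C(G)$ be the cone of non-negative functions in the range of $R_{n-k}$. Let $B$ be the cone of functions $E\mapsto R_{n-k}f_1(E)+R_kf_2(E^\perp)$ with $f_1,f_2\ge0$ continuous. For a signed measure $\mu$ on $G$ put
\[
\beta(\mu)=\inf\{\scalar{\mu,f} : f\in A,\ \scalar{1,f}=1\},
\]
so that $\beta(\mu+s)=\beta(\mu)+s$ for constants $s$.

\begin{thm}[Milman \cite{Mi1}]
Each of the following implies the others.
\begin{enumerate}
\item $\BP_k^n=\I_k^n$.
\item $A$ and $B$ have the same closure in $C(G)$.
\item No measure $\mu\ge0$ on $G$ satisfies $R_{n-k}^*\mu\ge1$, $R_k^*\mu^\perp\ge1$ and $\beta(\mu)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Hahn-Banach, (2) says that the dual cones $A^*$ and $B^*$ coincide. A positive functional on a subspace of $C(G)$ which contains $1$ extends to a non-negative measure (M.~Riesz). Writing $\M_+$ for the non-negative measures on $G$ and $N=\ker R_{n-k}^*$, we therefore have
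\[
A^*=\{\beta\ge0\}=\M_++N,\qquad B^*=\{\mu : R_{n-k}^*\mu\ge0,\ R_k^*\mu^\perp\ge0\}.
\]
For a measure $\mu$ on any $G(n,m)$, $\Lambda\mu$ is non-negative, or zero, exactly when $R_m^*\mu$ is. By (F1), the Fourier transform of $\Lambda\mu$ is $\Lambda\mu^\perp$. It follows that $R_k^*\mu^\perp=0$ for $\mu\in N$, so $A^*\subset B^*$. With (\ref{eq:Lambda}) and Remark \ref{rem:known}, it also follows that whenever $\rho_K^k=R_{n-k}^*\mu$ for a signed measure $\mu$,
\begin{equation}\label{eq:dict}
K\in\BP_k^n\iff\mu\in A^*,\qquad K\in\I_k^n\iff\mu\in B^*.
\end{equation}

Suppose that $A^*=B^*$. If $\mu$ satisfies the two inequalities in (3), then $\mu-1\in B^*=A^*$, so $\beta(\mu)\ge1$. Hence (3) holds. For (1), let $K\in\I_k^n$, and let $\psi_\eps$ and $K_\eps$ be as in Section \ref{sec:structure}. By Lemma \ref{lem:dense}, we may approximate $\psi_\eps$ in $\Sch$ by real linear combinations $\psi$ of Gaussians. Then $M_k\psi$ and $M_{n-k}\hat\psi$ converge uniformly to positive functions. By Lemma \ref{lem:Ball}, $\rho_{K'}^k=M_k\psi$ eventually defines a body $K'\in\I_k^n$. Now $\rho_{K'}^k$ is a linear combination of $k$-th powers of radial functions of ellipsoids, so it lies in the range of $R_{n-k}^*$. By (\ref{eq:dict}), $K'\in\BP_k^n$. Letting $\psi\to\psi_\eps$ and then $\eps\to0$ gives $K\in\BP_k^n$.

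Suppose instead that some measure lies in $B^*\setminus A^*$. Average its rotations against a continuous probability density on $O(n)$, supported close to the identity. Since $B^*$ is rotation invariant and both cones are $w^*$-closed, this produces a continuous function $g\in B^*\setminus A^*$. As $\min g\le\beta(g)<0$, we may rescale so that $\beta(g)=-1$. Then $g+\frac12\in B^*\setminus A^*$, and $R_{n-k}^*(g+\frac12)\ge\frac12$ is even and continuous, its value at $\theta$ being the mean of $g+\frac12$ over the subspaces containing $\theta$. So (1) fails by (\ref{eq:dict}). Moreover $\beta(g+1)=0$, so $g+1$ differs from some $\mu\in\M_+$ by an element of $N$. This $\mu$ shows that (3) fails.
\end{proof}

\begin{thebibliography}{LMZ26}

\bibitem[Bal88]{Ba} K.~Ball, \emph{Logarithmically concave functions and sections of convex sets in $\Real^n$}, Studia Math. \textbf{88} (1988), 69--84.

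\bibitem[GW95]{GW} P.~Goodey and W.~Weil, \emph{Intersection bodies and ellipsoids}, Mathematika \textbf{42} (1995), 295--304.

\bibitem[GZ99]{GZ} E.~Grinberg and G.~Zhang, \emph{Convolutions, transforms, and convex bodies}, Proc. London Math. Soc. \textbf{78} (1999), 77--115.

\bibitem[Kol00]{Ko} A.~Koldobsky, \emph{A functional analytic approach to intersection bodies}, Geom. Funct. Anal. \textbf{10} (2000), 1507--1526.

\bibitem[Kol05]{KoB} A.~Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Amer. Math. Soc., 2005.

\bibitem[LLX26]{LLX} C.~Lin, Y.-D.~Liu and G.~Xiong, \emph{An affirmative solution to the generalized Busemann-Petty problem with subspace dimensions $2$ and $3$}, arXiv:2608.05621.

\bibitem[LMZ26]{LMZ} D.~Langharst, A.~Manui and A.~Zvavitch, \emph{On the Fourier mean bodies of a convex body}, arXiv:2601.20117.

\bibitem[Lut88]{Lu} E.~Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. \textbf{71} (1988), 232--261.

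\bibitem[Mil06]{Mi1} E.~Milman, \emph{Generalized intersection bodies}, J. Funct. Anal. \textbf{240} (2006), 530--567; arXiv:math/0512058.

\bibitem[Mil08]{Mi2} E.~Milman, \emph{Generalized intersection bodies are not equivalent}, Adv. Math. \textbf{217} (2008), 2822--2840; arXiv:math/0701779.

\bibitem[RS80]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem[Rub08]{Ru} B.~Rubin, \emph{Intersection bodies and generalized cosine transforms}, Adv. Math. \textbf{218} (2008), 696--727; arXiv:0704.0061.

\bibitem[Zha96]{Zh} G.~Zhang, \emph{Sections of convex bodies}, Amer. J. Math. \textbf{118} (1996), 319--340.

\end{thebibliography}

\end{document}
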